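\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\ti}{t_{inj}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Oil displacement by slug injection: the Jouguet principle from a minimum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we revisit the displacement of oil by a slug of an adsorbing chemical. The main theorem of Matveenko and Rastegaev \cite{MR25} states that the characteristics coming from the boundary data, together with those launched from the chemical shock front by the Jouguet condition, fill the rarefaction cone without intersections. We give a short proof based on one formula: the position of each saturation value is the minimum of an explicit family of monotone functions. The formula also shows that the statement in \cite{MR25} needs a correction when its applicability condition changes sign. Jouguet characteristics must be launched from the points of the front that no other characteristic reaches transversally, and an example shows that the original choice of points produces crossings. With this correction the covering holds for any number of sign changes, finite or infinite, and the solution is piecewise continuously differentiable when that number is finite.
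\end{abstract}

\section{Introduction}

A standard one-dimensional model of chemical flooding is the system
\begin{equation}\label{eq:main}
\begin{cases}
s_t+f(s,c)_x=0,\\
(cs+a(c))_t+(cf(s,c))_x=0
\end{cases}
\end{equation}
for the water saturation $s$ and the chemical concentration $c$, with fractional flow $f$ and adsorption $a$. The injection of a slug followed by pure water corresponds to the data
\[
s(x,0)=c(x,0)=0,\qquad s(0,t)=1,\qquad
c(0,t)=\begin{cases}1,&0\leq t\leq\ti,\\0,&t>\ti.\end{cases}
\]

The Riemann problem for \eqref{eq:main} was solved in \cite{JW}. Slugs were studied in \cite{Bed82} and in \cite{PBS}, where Lagrange coordinates are used to find the concentration first. The saturation then solves a scalar conservation law, and the difficulty lies in the cone occupied by the concentration rarefaction wave. The characteristics determined by the data usually leave a gap there. The Jouguet principle fills it with characteristics tangent to the chemical shock front.

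Matveenko and Rastegaev \cite{MR25} found a local condition, called ($\F$5), under which such a characteristic enters the cone. Their Theorems 2--4 state that, if a Jouguet characteristic is launched from every point where ($\F$5) holds, then the cone is filled without intersections and the solution is piecewise $\mathcal C^1$. The three theorems treat no sign change in ($\F$5), one sign change, and finitely many. The proof of the last one is omitted there, and the case of infinitely many sign changes is left open.

We treat all these cases at once. The characteristic system is invariant under dilations of the cone. Given a state, we dilate the integral curve carrying it as far as the front and the boundary data allow. It then either matches the boundary data or touches the front, and tangency is the Jouguet condition. The resulting position is continuous and monotone in the saturation, so the covering follows from the intermediate value theorem (Theorem~\ref{thm:main}). Sign changes matter only for counting the curves where the gradient may jump (Theorem~\ref{thm:smooth}).

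When ($\F$5) holds everywhere, we recover \cite[Theorem 2]{MR25} as stated (Corollary~\ref{cor:full}). Theorems 3 and 4 of \cite{MR25} are not true as stated: some points where ($\F$5) holds are reached by earlier characteristics, and launching new ones there produces crossings (Corollary~\ref{cor:one} and Sect.~\ref{sec:example}). We prove their conclusions for the corrected set of launching points, and we show that any set for which the covering holds gives the same solution.

The setting, the formula for the front, the condition ($\F$5) and the use of the concentration as a parameter along characteristics are taken from \cite{MR25}; we rederive what we need. Up to a logarithm, our minimum is Skorokhod's formula for a motion constrained by a wall \cite{Sko}. Passing to the inverse of a monotone solution is a classical device, see e.g.\ \cite{Bre}. Related minimum formulas for the potential of a convex conservation law are due to Lax \cite{Lax} and, with a boundary, to LeFloch \cite{LeF}. The way we differentiate a minimum is Danskin's \cite{Dan}. The proofs rely only on calculus and the basic theory of ordinary differential equations.

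The paper is organized as follows. Sect.~\ref{sec:restr} states the assumptions. Sect.~\ref{sec:lagr} describes the cone in Lagrange coordinates. Sect.~\ref{sec:U} introduces the minimum formula and proves the theorems. Sect.~\ref{sec:example} gives an example in which the correction is needed.

\section{Restrictions on problem parameters}\label{sec:restr}

We keep the assumptions of \cite{MR25}. For the flow function they are:
\begin{itemize}
\item[(F1)] $f\in\mathcal C^2([0,1]^2)$, $f(0,c)=0$, $f(1,c)=1$;
\item[(F2)] $f_s>0$ for $0<s<1$, and $f_s(0,c)=f_s(1,c)=0$;
\item[(F3)] for each $c\in[0,1]$ there is $s^I(c)\in(0,1)$ with $f_{ss}>0$ on $(0,s^I)$ and $f_{ss}<0$ on $(s^I,1)$;
\item[(F4)] $f_c<0$ on $(0,1)^2$.
\end{itemize}
For the adsorption function they are:
\begin{itemize}
\item[(A1)] $a\in\mathcal C^2([0,1])$, $a(0)=0$;
\item[(A2)] $a'>0$ on $[0,1]$;
\item[(A3)] $a''<0$ on $[0,1]$.
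\end{itemize}
They are in force throughout. We write
\[
p(\zeta)=a(\zeta)-\zeta a'(\zeta),\qquad b(\zeta)=p(\zeta)/\zeta .
\]
Since $p(0)=0$ and $p'=\zeta|a''|$, both functions are positive on $(0,1]$.

\section{Lagrange coordinates and the solution for $\zeta$}\label{sec:lagr}

In this section we recall the setting of \cite{PBS,MR25}. Let $d\varphi=f\,dt-s\,dx$, $\U=1/f$, $\zeta=c$ and $\F(\U,\zeta)=-s/f$. In the coordinates $(\varphi,x)$ the system \eqref{eq:main} becomes
\begin{equation}\label{eq:lagr}
\U_x+\F(\U,\zeta)_\varphi=0,\qquad \zeta_x+a(\zeta)_\varphi=0 .
\end{equation}
The solution $\zeta$ has a shock, the \emph{front}, which leaves the origin along $\varphi=a(1)x$. It also has a rarefaction wave
\begin{equation}\label{eq:fan}
\varphi=\ti+a'(\zeta)x,\qquad 0\leq\zeta\leq1,
\end{equation}
centered at $T=(\ti,0)$. The ray $\zeta=1$ meets the front at a point $A$ with $x=\ti/p(1)$. Beyond $A$ the front has slope $a(\zeta)/\zeta$. By \eqref{eq:fan} this means $a''x\,d\zeta=b\,dx$, that is, $d(px)=0$. Hence this part of the front is
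\[
x=x_\Phi(\zeta):=\ti/p(\zeta),\qquad 0<\zeta\leq 1 .
\]
We put $x_\Phi(0)=+\infty$. The \emph{cone} is the region occupied by the rarefaction wave. In the coordinates $(\zeta,x)$ it is
\[
K=\{(\zeta,x)\in[0,1]\times[0,\infty):x\leq x_\Phi(\zeta)\}.
\]
The change of coordinates \eqref{eq:fan} is a $\mathcal C^1$-diffeomorphism for $x>0$ and collapses the side $x=0$ to $T$. We denote by $K^\circ$ the part of $K$ where $0<x<x_\Phi(\zeta)$.

On the side $TA=\{\zeta=1\}$ the solution of the Riemann problem \cite{JW} prescribes the data $\F_\U(\U,1)=\varphi/x$. Our task is to extend these data to a solution of the first equation of \eqref{eq:lagr} in $K$.

\section{Slug injection solution for $\U$}\label{sec:U}

\subsection{Characteristics in the cone and the Jouguet condition}

In the coordinates $(\zeta,x)$ the equation for $\U$ reads
\begin{equation}\label{eq:U}
(\F_\U-a')\,\U_\zeta+a''x\,\U_x=-\F_\zeta,
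\qquad\text{where}\quad \F_\U=\frac f{f_s}-s,\quad \F_\zeta=\frac{f_c}{ff_s}.
\end{equation}
We use $s$ as the unknown, which removes the singularity at $\U=1$.

Let $\Delta(s,\zeta)=f-(s+a')f_s$. Then $\Delta(0,\zeta)=0$, $\Delta(1,\zeta)=1$ and $\Delta_s=-(s+a')f_{ss}$. By (F3), $\Delta(\cdot,\zeta)$ has exactly one zero $\sigma(\zeta)$ in $(0,1)$, and $\sigma>s^I$. This zero is simple, so it is continuous in $\zeta$. On the set
\[
\Omega=\{(s,\zeta):0\leq\zeta\leq1,\ \sigma(\zeta)<s\leq1\}
\]
we define two $\mathcal C^1$ functions
\[
w=\frac{f_s}{\Delta}=\frac1{\F_\U-a'},\qquad h=\frac{(s+a')f_c}{\Delta}\leq0 .
\]
Both vanish at $s=1$. Moreover, $w_s=ff_{ss}/\Delta^2<0$ for $s<1$, and $w\to+\infty$ at the curve $s=\sigma(\zeta)$. In particular, the sets $\{w\leq M\}\subset\Omega$ are compact.

Substituting $\U=1/f(s,\zeta)$ turns \eqref{eq:U} into $s_\zeta+a''wx\,s_x=h$. Its characteristic system is
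\begin{equation}\label{eq:char}
\frac{ds}{d\zeta}=h(s,\zeta),\qquad \frac{dx}{d\zeta}=a''(\zeta)\,w(s,\zeta)\,x .
\end{equation}
Note that $x$ grows as $\zeta$ decreases. The data on $TA$ become $x=\ti w(s,1)$. The \emph{Jouguet condition} $\F_\U=a(\zeta)/\zeta$, which expresses tangency to the front, becomes $w=1/b$. For $0<\zeta\leq1$ it has a unique root $s=s_J(\zeta)$, and $s_J\in\mathcal C^1$.

\begin{definition}\label{def:char}
A \emph{characteristic} is a solution of \eqref{eq:char} which starts either
\begin{itemize}
\item on $TA$, with $\zeta=1$ and $x=\ti w(s,1)\leq x_\Phi(1)$, or
\item on the front, with $x=x_\Phi(\zeta)$ and $s=s_J(\zeta)$ (a \emph{Jouguet characteristic}),
\end{itemize}
and is continued towards smaller $\zeta$ for as long as it stays in $K$. It may consist of one point.

A point of the front is \emph{free} if no characteristic reaches it transversally, i.e.\ with $s\neq s_J$. The set of $\zeta\in(0,1]$ corresponding to free points is denoted by $J$.
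\end{definition}

At $A$ both rules give $s=s_J(1)$, so $1\in J$. We say that a family of characteristics has \emph{no intersections} if any two of them that pass through one point carry the same value of $s$ there. They are then arcs of one integral curve. This allows a characteristic to graze the front and go on as the Jouguet characteristic of the point of contact.

We need a single estimate.

\begin{lemma}\label{lem:est}
For every $R>0$ there is $M(R)$ with the following property. If a solution of \eqref{eq:char} in $\Omega$ has $0\leq x\leq R$ and $w\geq M(R)$ at some $\zeta$, then $x<\ti w$ at all $\eta\geq\zeta$ where it is defined.
\end{lemma}

\begin{proof}
Choose $\bar s<1$ such that $w<1$ for $s>\bar s$, and let $M\geq1$. Since $h\leq0$, for $\eta\geq\zeta$ the solution stays in the compact set $\{\sigma\leq s\leq\bar s\}$. On this set $W=1/w=\Delta/f_s$ is $\mathcal C^1$, so $W\leq C$ and $W_\zeta\leq C$ for some $C>0$. As $W_s>0$, along the solution we have $W'=W_sh+W_\zeta\leq C$. Fix $\theta\in(0,1)$ with $\theta C\leq\min|a''|$. Then
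\[
(xW^\theta)'=xW^{\theta-1}(a''+\theta W')\leq0 .
\]
Therefore $xW\leq RM^{-\theta}C^{1-\theta}$, which is less than $\ti$ for large $M$.
\end{proof}

At the starting point of any characteristic we have $\ti w=\zeta x\leq x$. So Lemma~\ref{lem:est} gives
\begin{equation}\label{eq:apriori}
w<M(R)\quad\text{at every point of a characteristic with } x\leq R .
\end{equation}
Thus no characteristic approaches $s=\sigma$ at finite $x$. Each one is a closed subset of $K$ and can end only on the front or on the side $\zeta=0$.

\subsection{Minimum formula for the characteristic system}

Given $(s,\zeta)\in\Omega$, let $S(\eta)$ solve $S'=h(S,\eta)$, $S(\zeta)=s$, on its maximal interval to the right of $\zeta$. Either this interval is $[\zeta,1]$, or it is $[\zeta,e)$ with $e\leq 1$ and $w(S(\eta),\eta)\to\infty$ as $\eta\to e$. The solution of \eqref{eq:char} that has position $x$ at $\zeta$ has position $x/E(\eta)$ at $\eta$, where
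\[
E(\eta)=\exp\int_\zeta^\eta|a''(\xi)|\,w(S(\xi),\xi)\,d\xi .
\]
Define
\[
X_\eta(s,\zeta)=x_\Phi(\eta)E(\eta),\qquad X_*(s,\zeta)=\ti\,w(S(1),1)E(1),
\]
the latter only if $S$ reaches $\eta=1$. Subscripts of $X$ are always indices, never derivatives, and the symbol $*$ is an isolated index greater than all numbers. The choice $x=X_\eta$ puts the solution on the front at $\eta$, and the choice $x=X_*$ makes it match the data on $TA$. Our formula is
\begin{equation}\label{eq:min}
\boxed{\,X(s,\zeta)=\inf_i X_i(s,\zeta)\,}
\end{equation}
where $i\geq\zeta$ runs over all indices for which $X_i$ is defined. Clearly $X\leq X_\zeta=x_\Phi(\zeta)$ and $X(1,\zeta)=0$.

Three properties follow directly from the definitions.
\begin{itemize}
\item[(P1)] For $\eta>0$ the derivative $\partial_\eta\ln X_\eta=|a''(\eta)|\big(w(S(\eta),\eta)-1/b(\eta)\big)$ has the sign of $s_J(\eta)-S(\eta)$. Similarly, $X_*/X_1=b(1)w(S(1),1)$, so $X_*-X_1$ has the sign of $s_J(1)-S(1)$.
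\item[(P2)] $X_i(s,\zeta)=E(\eta)X_i(S(\eta),\eta)$ for $i\geq\eta$.
\item[(P3)] For $s<1$ and $i>\zeta$ the derivative $\partial_s\ln X_i$ is negative and strictly decreasing in $i$. An index available at $s$ is available at all larger $s$. In particular, $X$ is non-increasing in $s$.
\end{itemize}
To check (P3), recall that $\partial_sS>0$ for a scalar equation. So the integrand in $\partial_s\ln X_\eta=\int_\zeta^\eta|a''|w_s\,\partial_sS\,d\xi$ is negative, and passing from $X_1$ to $X_*$ adds the negative term $\partial_s\ln w(S(1),1)$. A larger solution $S$ has smaller $w$, so it exists at least as long.

\begin{lemma}\label{lem:cont}
\begin{enumerate}
\item If $w(s,\zeta)\geq M(R)$, then $X_i(s,\zeta)>\min\{R,x_\Phi(\zeta)\}$ for all $i>\zeta$.
\item Locally in $\Omega$, \eqref{eq:min} is a minimum over a compact set of indices which contains all minimizers. The function $X$ is finite and continuous, and limits of minimizers are minimizers.
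\end{enumerate}
\end{lemma}

\begin{proof}
1. Take the solution of \eqref{eq:char} with $x(\zeta)=\min\{R,x_\Phi(\zeta)\}$. By Lemma~\ref{lem:est} it satisfies $x<\ti w$ for $\eta\geq\zeta$. At $\eta=1$ this is the claim for $i=*$. It also gives
\[
(\ti/x-p)'=|a''|(\ti w/x-\eta)>0 .
\]
Hence $x(\eta)<x_\Phi(\eta)$ for $\eta>\zeta$, which is the claim for $i=\eta$.

2. If $S$ reaches $\eta=1$, so do the nearby solutions, and we use the indices $[\zeta,1]\cup\{*\}$. Otherwise $S$ is defined on $[\zeta,e)$. Put $R=x_\Phi(e/2)$ and fix $\eta_1>\max\{\zeta,e/2\}$ with $w(S(\eta_1),\eta_1)>M(R)$. This inequality persists for nearby initial points. For all of them, part 1 and (P2) give $X_i>X_{\eta_1}$ when $i>\eta_1$, so we use the indices $[\zeta,\eta_1]$. In both cases $X_i(s,\zeta)$ is jointly continuous in $(i,s,\zeta)$ with values in $[0,\infty]$, and it is finite for $i>0$. The remaining claims follow by compactness.
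\end{proof}

\begin{definition}
A minimizer $i$ in \eqref{eq:min} is a \emph{source} of $(s,\zeta)$ if $i=*$ or $S(i)=s_J(i)$. Let $\Sigma$ be the set of points of $\Omega$ that have a source.
\end{definition}

By Lemma~\ref{lem:cont}, $\Sigma$ is closed in $\Omega$. Let $i$ be a source of $(s,\zeta)$. The solution of \eqref{eq:char} with value $s$ and position $X(s,\zeta)$ at $\zeta$ stays in $K$ for $\eta\geq\zeta$, because $X\leq X_\eta$. Since $X=X_i$, it passes through a starting point of Definition~\ref{def:char}. Hence
\begin{equation}\label{eq:onchar}
\begin{gathered}
\text{a characteristic carries the value $s$ to the point $(\zeta,X(s,\zeta))$;}\\
\text{it starts on $TA$ if $i=*$, and at the point $i$ of the front otherwise.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:source}
\begin{enumerate}
\item Every minimizer $i>\zeta$ is a source. In particular, $(s,\zeta)\in\Sigma$ whenever $X(s,\zeta)<x_\Phi(\zeta)$.
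\item If $\zeta>0$ and $s>s_J(\zeta)$, then $X(s,\zeta)<x_\Phi(\zeta)$.
\item If $(s,\zeta)\in\Sigma$ and $\tilde s>s$, then $X(\tilde s,\zeta)<X(s,\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. At a minimizer $\eta\in(\zeta,1)$ the derivative in (P1) vanishes. If $1>\zeta$ is a minimizer, then this derivative is non-positive at $\eta=1$, while $X_*\geq X_1$. By (P1) these give $S(1)\geq s_J(1)$ and $S(1)\leq s_J(1)$.

2. By (P1), $X_\eta$ is decreasing at $\eta=\zeta$ if $\zeta<1$, and $X_*<X_1$ if $\zeta=1$.

3. If there is a source $i>\zeta$, apply (P3) to $X_i$. Otherwise $s=s_J(\zeta)$ and $X(s,\zeta)=x_\Phi(\zeta)$, and part 2 applies.
\end{proof}

\begin{proposition}\label{prop:homeo}
The map $(s,\zeta)\mapsto(\zeta,X(s,\zeta))$ is a homeomorphism of $\Sigma$ onto $K$.
\end{proposition}

\begin{proof}
The map is continuous, and it is injective by part 3 of Lemma~\ref{lem:source}. By \eqref{eq:onchar} and \eqref{eq:apriori}, the closed set $\Sigma\cap\{X\leq R\}$ lies in the compact set $\{w\leq M(R)\}$. So the map is proper, and it is a homeomorphism onto a closed subset of $K$.

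Let $0\leq x<x_\Phi(\zeta)$. We have $X(1,\zeta)=0$, and $X(s,\zeta)>x$ for $s$ close to $\sigma(\zeta)$ by part 1 of Lemma~\ref{lem:cont} with $R>x$. Hence $X(s,\zeta)=x$ for some $s$, and $(s,\zeta)\in\Sigma$ by part 1 of Lemma~\ref{lem:source}. Such points $(\zeta,x)$ are dense in $K$.
\end{proof}

We denote by $\hat s(\zeta,x)$ the $s$-component of the inverse map. Formula \eqref{eq:min} also identifies the free points.

\begin{lemma}\label{lem:free}
$J=\{\zeta\in(0,1]:X(s_J(\zeta),\zeta)=x_\Phi(\zeta)\}$. In particular, $J$ is closed in $(0,1]$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:homeo} and \eqref{eq:onchar}, some characteristic brings to the point $\zeta$ of the front a value $s$ with $X(s,\zeta)=x_\Phi(\zeta)$. If the point is free, then $s=s_J(\zeta)$.

If it is not free, then $\zeta<1$ and a characteristic brings a value $s\neq s_J(\zeta)$ to it. Thus $X_i(s,\zeta)=x_\Phi(\zeta)$ for some $i>\zeta$. This characteristic lies in $K$, so $X_\eta(s,\zeta)\geq X_\zeta(s,\zeta)$ for $\eta$ slightly greater than $\zeta$. By (P1) we get $s<s_J(\zeta)$, and then (P3) gives $X_i(s_J(\zeta),\zeta)<x_\Phi(\zeta)$.
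\end{proof}

\subsection{Solution for $\U$ in the cone}

\subsubsection{General case}

\begin{theorem}\label{thm:main}
Let (F1)--(F4) and (A1)--(A3) hold.
\begin{enumerate}
\item The characteristics from $TA$ and the Jouguet characteristics from the free points fill $K$ without intersections. They carry the continuous function $\U=1/f(\hat s,\zeta)$.
\item $\U$ equals $1$ at $T$ and increases strictly along each ray $\zeta=\mathrm{const}$. On the front $\F_\U\leq a(\zeta)/\zeta$, with equality exactly at the free points.
\item In $K^\circ$ the function $\U$ is locally Lipschitz, and it satisfies \eqref{eq:U} wherever it is differentiable.
\item Suppose that the characteristics from $TA$ and the Jouguet characteristics from some set $J'\subset(0,1]$ fill $K$ without intersections. Then they carry the same function, and $J'\subset J$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Proposition~\ref{prop:homeo} and \eqref{eq:onchar}, each point of $K$ lies on a characteristic from a source $i$. If $i\neq*$, then (P2) gives $X(s_J(i),i)=x_\Phi(i)$, so $i\in J$. Thus $K$ is filled.

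Conversely, let a characteristic from $TA$ or from a free point carry a value $s$ to $(\zeta,x)$. Suppose it starts at $\eta$, and put $i=*$ in the first case and $i=\eta$ in the second. Then $X_i(s,\zeta)=x$. The starting position equals $X(S(\eta),\eta)$, by definition on $TA$ and by Lemma~\ref{lem:free} on the front. So (P2) gives $X_j(s,\zeta)\geq x$ for $j\geq\eta$. The same holds for $j<\eta$, since the characteristic lies in $K$. Hence $i$ is a source, $X(s,\zeta)=x$ and $s=\hat s(\zeta,x)$. All these characteristics carry $\hat s$, so there are no intersections.

2. We have $\hat s=1$ for $x=0$, and $\hat s$ decreases strictly in $x$ by part 3 of Lemma~\ref{lem:source}. On the front $\hat s\leq s_J$ by part 2 of that lemma, which means $\F_\U\leq a/\zeta$. Equality holds at free points by part 1, and only there by Lemma~\ref{lem:free}.

3. Consider a point of $\Omega$ with $0<X<x_\Phi$. By Lemma~\ref{lem:cont}, in a small neighborhood of it all minimizers lie in a fixed compact set of indices separated from $\zeta$. For these indices $X_i$ is $\mathcal C^1$ in $z=(s,\zeta)$, its gradient is continuous in $(i,z)$, and $\partial_sX_i\leq-\kappa<0$ by (P3). If $i,\tilde\imath$ are minimizers at $z,\tilde z$, then
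\begin{equation}\label{eq:sandwich}
X_{\tilde\imath}(\tilde z)-X_{\tilde\imath}(z)\leq X(\tilde z)-X(z)\leq X_i(\tilde z)-X_i(z).
\end{equation}
So $X$ is Lipschitz and decreases in $s$ at a rate of at least $\kappa$. Therefore $\hat s$ is locally Lipschitz. At a point of differentiability we obtain the equation by differentiating $\hat s$ along the characteristic through that point.

4. Each free point lies on a characteristic of the second family, which carries $s_J$ there by Definition~\ref{def:char}. Its continuation is the Jouguet characteristic of that point. So the second family contains every characteristic of the first one as an arc, and therefore carries $\hat s$. At the points of $J'$ we then have $\hat s=s_J$, and these points are free by part 2.
\end{proof}

\begin{remark}
The monotonicity on the side $\zeta=0$ and the inequality on the front are the two properties used in \cite[Sect.~7.4]{MR25} to continue $\U$ outside the cone and to apply the uniqueness theorem of \cite{RM24}. That step is separate from the theorems considered here, and we do not repeat it.
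\end{remark}

\subsubsection{Finite number of sign changes}

The condition ($\F$5) of \cite{MR25} is $D(\zeta)<0$, where
\[
D(\zeta)=-\F_{\U\U}\F_\zeta+\Big(\F_{\U\zeta}+\frac b\zeta\Big)b
\qquad\text{at }\ \U=1/f(s_J(\zeta),\zeta).
\]
Its sign is the direction in which solutions cross the curve $s=s_J$. Indeed, by \eqref{eq:U} we have $\U'=-w\F_\zeta$ along a solution of \eqref{eq:char}. So at a point with $s=s_J$ the derivative of $\F_\U-a/\zeta$ along the solution is $D/b$. On the other hand, $\F_\U-a/\zeta=W-b$, where $W=1/w$. This function vanishes on $s=s_J$, so the same derivative equals $W_s(h-s_J')$.

Therefore $u=S-s_J$ solves a linear equation $u'=qu+D/(bW_s)$, where $q$ is continuous (an average of $h_s$) and $W_s>0$ is taken at $s_J$. If $S(\eta)=s_J(\eta)$, then on both sides of $\eta$
\begin{equation}\label{eq:cross}
S(\xi)-s_J(\xi)=\int_\eta^\xi k(\tau,\xi)D(\tau)\,d\tau,\qquad k>0\ \text{continuous}.
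\end{equation}

\begin{lemma}\label{lem:J}
Let $0<\alpha<\beta\leq1$.
\begin{enumerate}
\item If $D<0$ on a dense subset of $[\alpha,\beta]$ and $\beta\in J$, then $\alpha$ is the only minimizer at $(s_J(\alpha),\alpha)$. In particular, $\alpha\in J$.
\item If $D\geq0$ and $D\not\equiv0$ on $[\alpha,\beta]$, then $\alpha\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ start at $(s_J(\alpha),\alpha)$. We use \eqref{eq:cross}, (P1) and Lemma~\ref{lem:free}.

1. Here $S<s_J$ on $(\alpha,\beta]$ as far as $S$ is defined, so $X_\eta$ increases strictly there. If $S$ reaches $\beta$, then $X(S(\beta),\beta)\geq X(s_J(\beta),\beta)=x_\Phi(\beta)$ by (P3). So $X_i\geq X_\beta$ for $i>\beta$ by (P2).

2. Here $S\geq s_J$, so $S$ reaches $\beta$, and $S(\beta)>s_J(\beta)$. Hence $X_\beta<X_\alpha$.
\end{proof}

We say that $D$ \emph{changes sign finitely many times} if $(0,1]$ can be divided into finitely many intervals, on each of which either $D\geq0$, or $D<0$ on a dense subset. Thus zeros without a change of sign are allowed, and an interval of zeros counts as an interval where ($\F$5) fails.

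\begin{theorem}\label{thm:smooth}
If $D$ changes sign finitely many times, then the solution of Theorem~\ref{thm:main} is piecewise continuously differentiable. Namely, it is $\mathcal C^1$ in $K^\circ$ outside finitely many characteristics, and in $K^\circ$ its gradient extends continuously to each side of each of them.
\end{theorem}

\begin{proof}
By \eqref{eq:sandwich} and Lemma~\ref{lem:cont}, $X$ is $\mathcal C^1$ on any relatively open subset of $\{0<X<x_\Phi\}$ where the minimizer $i$ is unique, and there $\nabla X=\nabla X_i$. Since $\partial_sX<0$, the function $\hat s$ is $\mathcal C^1$ on the corresponding part of $K^\circ$.

Take the intervals of the partition closed in $(0,1]$. Let $N$ be the finite set consisting of their endpoints that lie in $J$ and of the largest point of $J$ in each interval that meets $J$. Suppose that a point with $0<X<x_\Phi$ has several minimizers, and let $\eta$ be the smallest. Then $\zeta<\eta\leq1$, so $\eta$ is a source and $\eta\in J$.

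We claim that $\eta\in N$. Otherwise $\eta$ is interior to one of the intervals, and this interval contains some $\beta\in J$ with $\beta>\eta$.
\begin{itemize}
\item If $D\geq0$ there, then $S\leq s_J$ just to the left of $\eta$ by \eqref{eq:cross}. By (P1) there is a smaller minimizer.
\item If $D<0$ on a dense subset, then by Lemma~\ref{lem:J} and (P2) there is no larger minimizer.
\end{itemize}
Both cases contradict the choice of $\eta$. So the minimizer is unique outside the characteristics starting from $N$, whose union is closed.

It remains to find the one-sided limits. Let $z_0$ correspond to a point of $K^\circ$ on such a characteristic. By (P2) the set of minimizers is constant along the characteristic near $z_0$. Let $i_-$ and $i_+$ be its least and greatest elements. By (P3) the ratio $X_i/X_j$ increases strictly in $s$ for $\zeta<i<j$. Hence all minimizers are $\geq i_+$ on the side of larger $s$, and $\leq i_-$ on the other side. By Lemma~\ref{lem:cont} they tend to $i_\pm$ as $z\to z_0$ from the respective side, and so $\nabla X\to\nabla X_{i_\pm}(z_0)$. As $\partial_sX_{i_\pm}<0$, the gradient of $\hat s$ has one-sided limits too.
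\end{proof}

\subsubsection{Full Jouguet case and one change of sign}

We now compare $J$ with the set $\{D<0\}$ used in \cite{MR25}.

\begin{corollary}[Theorem 2, \cite{MR25}]\label{cor:full}
Let ($\F$5) hold on $(0,1]$. Then the characteristics from $TA$ and the Jouguet characteristics from all points of the front fill the cone without intersections and give a piecewise continuously differentiable solution.
\end{corollary}

\begin{proof}
Since $1\in J$, Lemma~\ref{lem:J} gives $J=(0,1]$. Apply Theorems~\ref{thm:main} and~\ref{thm:smooth}.
\end{proof}

\begin{corollary}\label{cor:one}
Let $D<0$ on $(0,\zeta_B)$ and $D>0$ on $(\zeta_B,1)$, where $0<\zeta_B<1$. Then $J=(0,\zeta_C]\cup\{1\}$ for some $\zeta_C$ with $0\leq\zeta_C<\zeta_B$. For every $\zeta_0\in(\zeta_C,\zeta_B)$ the condition ($\F$5) holds at $\zeta_0$, but the Jouguet characteristic from $\zeta_0$ crosses characteristics from $TA$ inside the cone.
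\end{corollary}

\begin{proof}
By Lemma~\ref{lem:J}, $J$ misses $[\zeta_B,1)$, and together with any $\beta<\zeta_B$ it contains $(0,\beta]$. Since $J$ is closed, it has the stated form.

By \eqref{eq:cross}, the integral curve with the Jouguet value at $\zeta_0$ has $s>s_J$ just to the left of $\zeta_0$. By (P1) it enters $K^\circ$. Since $\zeta_0\notin J$, we have $\hat s<s_J$ at its starting point, so near that point it carries values different from $\hat s$. But each point with $\zeta>\zeta_C$ lies on a characteristic from $TA$ carrying $\hat s$. Different values of $s$ give different slopes in \eqref{eq:char}, so the curves cross.
\end{proof}

\begin{remark}
Thus the conclusions of Theorems 3 and 4 of \cite{MR25} fail in this situation. The discrepancy comes from part 4 of Lemma 11 there, which places the contact of the grazing characteristic with the front at $\zeta_B$. Its proof assumes that the points where neighboring trajectories cross the curve $s=s_J$ approach the point of contact, which need not be so. A characteristic from $TA$ can graze the front only at a free point, and $\zeta_B$ is not free.
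\end{remark}

\section{Example}\label{sec:example}

We show that the hypothesis of Corollary~\ref{cor:one} holds for a simple model. Let
\[
a(c)=2c-\frac{c^2}2,\qquad f(s,c)=\frac{s^2}{s^2+\mu(1-s)^2},\qquad \mu=1+\varepsilon c,\quad 0<\varepsilon\leq1 .
\]
All assumptions of Sect.~\ref{sec:restr} hold. For (F3), note that $f_{ss}$ has the sign of $\mu-(1+\mu)(3s^2-2s^3)$, which decreases from $\mu$ to $-1$. Here $b=\zeta/2$ and $\F(\U,\zeta)=G(\U,\varepsilon\zeta)$, where
\[
G(\U,m)=-\frac{\U}{1+\sqrt{(\U-1)/(1+m)}},\qquad G_m<0\ \text{ for }\U>1 .
\]
The Jouguet condition is $f=(s+2-\zeta/2)f_s$. By the argument used for $\sigma$, it has a unique root in $(0,1)$ for all $(\zeta,\varepsilon)\in[0,1]^2$, and this root is simple and exceeds $s^I$. So it is smooth on the closed square, and $G_{\U\U}=f^3f_{ss}/f_s^3<0$ at it. We obtain
\[
D(\zeta)=\frac\zeta4+\varepsilon\rho(\zeta,\varepsilon),\qquad
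\rho=-G_{\U\U}G_m+\frac\zeta2G_{\U m},
\]
where $\rho$ is smooth on $[0,1]^2$ and $\rho(0,\varepsilon)<0$. For small $\varepsilon>0$ the function $D$ is therefore strictly increasing, negative near $0$ and positive at $1$. It changes sign exactly once, and Corollary~\ref{cor:one} applies.

\end{document}
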